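# A short proof of spectral community detection in the sparse hypergraph block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pal and Zhu proved that, above the Kesten–Stigum threshold, thresholding the second eigenvector of the self-avoiding walk matrix detects the two communities of a sparse hypergraph stochastic block model. We give a short, self-contained proof. One counting lemma and a first-order linear recursion show that the matrix is close to an explicit matrix of rank two. No analysis of neighbourhoods of growing radius is needed. The proof also allows walks more than eight times as long as the original theorem does.

## 1. Introduction

Fix an integer $d\ge2$ and constants $a\ge b>0$. Give the vertices $x\in[n]$ independent uniform spins $\sigma_x\in\{\pm1\}$. Given $\sigma$, each $d$-set $e\subset[n]$ is an edge of the hypergraph $H$ independently, with probability

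$$p_e=a\Big/\binom n{d-1}\ \text{ if $\sigma$ is constant on $e$},\qquad p_e=b\Big/\binom n{d-1}\ \text{ otherwise}.$$

Put

$$\beta=(d-1)\frac{a-b}{2^{d-1}},\qquad \alpha=\beta+(d-1)b .$$

We assume throughout that $\beta^2>\alpha$. Thus $1<\sqrt\alpha<\beta<\alpha$.

A *path* (self-avoiding walk) of length $s$ is a sequence $w=(x_0,e_1,x_1,\dots,e_s,x_s)$ of distinct vertices $x_k$ and $d$-sets $e_k\supset\{x_{k-1},x_k\}$, such that $e_k\cap e_{k+1}=\{x_k\}$ and non-consecutive sets are disjoint. We call the $e_k$ the edges of $w$, whether or not they lie in $H$. The *vertices of $w$* are all elements of $\{x_0\}\cup e_1\cup\dots\cup e_s$. Two paths *meet* if they share a vertex.

Let $B_s(x,y)$ be the number of paths of length $s$ from $x$ to $y$ whose edges all lie in $H$. The matrix $B_s$ is symmetric, and $B_0=I$. Throughout, $l=l_n$ is an integer with $l/\log n\to c\in(0,\infty)$.

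**Theorem 1.** *There are constants $\tau,r>0$, depending only on $a,b,d$, with the following property. Suppose $c\log(\alpha/\beta)<1/2$. Let $\psi$ be a unit eigenvector for the second largest eigenvalue of $B_l$. Set $\hat\sigma_x=1$ if $\psi_x\ge\tau/\sqrt n$, and $\hat\sigma_x=-1$ otherwise. Then*

$$\Big|\frac1n\sum_x\sigma_x\hat\sigma_x\Big|\longrightarrow r\quad\text{in probability}.$$

Since $\alpha/\beta<\sqrt\alpha$, the hypothesis on $c$ holds whenever $c\log\alpha\le1$. So Theorem 1 contains the main theorem of Pal and Zhu [PZ, Theorem 1.1], which is the case $d\ge3$, $c\log\alpha<1/8$.

### Previous work

For graphs ($d=2$), Massoulié [M] proved the theorem for $c\log\alpha<1/4$. Mossel, Neeman and Sly [MNS] and Bordenave, Lelarge and Massoulié [BLM] reached the same threshold $\beta^2>\alpha$ with other algorithms. Hopkins and Steurer [HS] gave a second-moment analysis of a different estimator, built from long centred paths.

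Angelini, Caltagirone, Krzakala and Zdeborová [ACKZ] conjectured the threshold for hypergraphs. Pal and Zhu proved the positive part by extending Massoulié's method. Stephan and Zhu [SZ] and Fernandez, Stephan and Zhu [FSZ] later treated more general hypergraph models using the non-backtracking operator. Their proofs combine trace estimates, a detailed comparison with Galton–Watson hypertrees, and non-Hermitian perturbation theory. To my knowledge, [PZ] is the only earlier proof of the statement about $B_l$ for $d\ge3$.

### What is new

Write $X_e=\mathbf 1\{e\in H\}$ and $\xi_e=X_e-p_e$. For a path $w$, let $X_w$ and $\xi_w$ be the products of these variables over its edges. Then $B_s(x,y)=\sum_wX_w$, summed over the paths of length $s$ from $x$ to $y$. Define $\Delta_s(x,y)=\sum_w\xi_w$ in the same way, so that $\Delta_0=I$. Set

$$\mu_1=\alpha,\quad\mu_2=\beta,\quad\phi_1=\frac{\mathbf 1}{\sqrt n},\quad\phi_2=\frac{\sigma}{\sqrt n},\qquad P=\sum_{j=1}^2\mu_j\phi_j\phi_j^\top,\qquad u_j=\sum_{s=0}^l\mu_j^{-s}\Delta_s\phi_j .$$

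**Theorem 2.** *For every $c>0$ and $\varepsilon>0$, with probability tending to one,*

$$\big\|B_l-\alpha^lu_1u_1^\top-\beta^lu_2u_2^\top\big\|\le n^\varepsilon\big(\alpha^{l/2}+n^{-1/2}\alpha^l\big).$$

The proof starts from Massoulié's expansion $B_m\approx\Delta_m+\sum_{s+t=m-1}B_tP\Delta_s$. To use it, one must understand the vectors $B_t\phi_j$. In [M, PZ] this is done by controlling the growth of every neighbourhood of logarithmic radius.

Our observation is that the expansion itself determines these vectors. A variance bound shows that $P\Delta_s\phi_j\approx0$ for $s\ge1$. Applying the expansion to $\phi_j$ therefore gives

$$B_m\phi_j\approx\mu_jB_{m-1}\phi_j+\Delta_m\phi_j .$$

Solving this recursion and substituting back yields Theorem 2. The series for $u_j$ converges geometrically, so the limiting law of its entries can be read from neighbourhoods of fixed radius.

| Ingredient of [PZ] | In this paper |
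|---|---|
| Circuit count in three cases (Lemma 7.1) | One count without cases (Lemma 3) |
| High moments of the remainder (Lemma 7.2) | A second moment, from the same count |
| Uniform neighbourhood growth (Theorem 4.2, Section 8) | The recursion above |
| Tangle-freeness and cycle counts (Lemmas 4.4, 4.5) | Not needed |
| Coupling at logarithmic depth, martingales (Lemma 4.3, Sections 5, 10) | A limit at fixed depth, with no rate |
| Estimates on $B_l^2\mathbf 1$ and $B_l^2\sigma$ (Lemma 11.2) | Not needed |

The telescoping expansion and the way paths are cut into pieces in Lemma 3 come from [M]. The series $u_j$ is modelled on the resolvent formulas for outliers of finite-rank perturbations [BN, T]. For graphs and $c\log\alpha<1/12$, Stephan and Massoulié [SM] obtained a low-rank approximation of $B_l$ through neighbourhood analysis. We use no result from these papers. Beyond elementary probability and linear algebra, we need only two textbook facts about the Wasserstein distance, stated in Section 5.

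### Conventions

The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $O(\cdot)$ applied to a vector or matrix bounds that norm. The notation $\tilde O$ also hides a fixed power of $\log n$. We always take $n$ large.

We condition once and for all on the event $|\sum_x\sigma_x|\le\sqrt n\log n$. It has probability $1-o(1)$, and it is invariant under permutations of the vertices and under $\sigma\mapsto-\sigma$. In Sections 2–4 we fix such a $\sigma$, and all bounds are uniform in it.

## 2. The counting lemma

Two distinct vertices $x,y$ lie in $\binom{n-2}{d-2}$ of the $d$-sets. The spin is constant on a fraction $2^{1-d}(1+\sigma_x\sigma_y)+\tilde O(n^{-1/2})$ of these. Hence

$$\sum_{e\ni x,y}p_e=\frac{\alpha+\beta\sigma_x\sigma_y}{n}+\tilde O(n^{-3/2})=P_{xy}+\tilde O(n^{-3/2}).\tag{1}$$

The *weight* $p(w_1,\dots,w_k)$ of a tuple of paths is the product of $p_e$ over its **distinct** edges. Summing (1) over $y$ shows that the steps $(x,e,y)$ out of any vertex $x$ have total weight $\alpha+\tilde O(n^{-1/2})$. So, for $s\le l$,

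$$\text{the paths of length $s$ from a given vertex have total weight at most }2\alpha^s.\tag{2}$$

**Lemma 3.** *Fix $k$. There is a constant $C$ such that the following holds for $0\le\ell\le l$, $h\ge0$ and $1\le g\le k$. Consider the tuples $(w_1,\dots,w_k)$ of paths of length at most $\ell$ that have at most $h$ distinct edges, and in which at most $g$ paths meet no earlier path. Their total weight is at most*

$$(\ell+2)^C\,n^g\alpha^h .$$

*Proof.* Put $L=\ell+2$, so that a tuple has $O(L)$ vertices and edges. Traverse $w_1,\dots,w_k$ in order. A vertex is *seen* once it has occurred as a starting vertex or in a traversed edge.

Call an edge *ordinary* if, just before its first traversal, the current vertex is its only seen vertex. Otherwise call it *special*. Each ordinary edge meets the union of the earlier edges in at most one vertex. So the vertex–edge incidence graph of the ordinary edges is a forest, and a path along ordinary edges is determined by its two ends.

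A *collision* is a special edge, or a start of a path at a vertex already seen. Every path that meets an earlier path creates a collision. Indeed, either its start has been seen, or its first edge that meets the earlier paths is new and special. Hence the number $q$ of collisions is at least $k-g$.

Fix $q$. Cut each path at its steps along special edges. A path repeats no edge, so this leaves at most $q+1$ pieces per path, some possibly of length zero.

After the first traversal of an ordinary edge, we stand at a vertex that lies in no other traversed edge. The next step of the path, if there is one, is therefore also a first traversal. So each piece consists of an *old part*, along previously traversed ordinary edges, followed by a *new part*, consisting of first traversals. Either part may be empty.

The *pattern* of a tuple records the number of pieces in each path, the lengths of the new parts, which starts are collisions, and which special steps are first traversals. There are at most $L^{O(q+1)}$ patterns.

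Fix a pattern and generate the tuple in order, charging a factor $p_e$ at the first traversal of $e$. Whatever the past, the choices for the next item have total charge at most:

- $n$ for an unseen start, and $O(L)=n\cdot O(L/n)$ for a seen start;
- $O(L)$ for an old part, since its last vertex determines it;
- $2\alpha^s$ for a new part of length $s$, by (2);
- $O(L/n)$ for the first step along a special edge, by (1), since the edge contains the current vertex and another seen vertex;
- $O(L)$ for a repeated step along a special edge.

There are $O(q+1)$ items. The new parts have total length at most $h$, and each collision contributes a factor $1/n$. So the total weight is at most

$$\sum_{q\ge k-g}L^{C'(q+1)}n^{k-q}\alpha^h$$

for a constant $C'$. Since $L^{C'}\le n/2$, this sum is at most twice its first term. ∎

## 3. Moment bounds

Let $Z_i$ be either $X_{w_i}$ or $\xi_{w_i}$, for $1\le i\le k$. The expectation of $Z_1\cdots Z_k$ factorizes over the distinct edges. Each factor is either $\mathbb E\xi_e=0$, or is bounded in absolute value by $\mathbb EX_e=p_e$ or by $\mathbb E\xi_e^2\le p_e$. Therefore

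$$|\mathbb E Z_1\cdots Z_k|\le p(w_1,\dots,w_k),\qquad \mathbb E\,\xi_{w_1}\cdots\xi_{w_k}=0\ \text{ if some edge is used only once}.\tag{3}$$

Define $\Gamma_m$ by

$$B_m=\Delta_m+\sum_{s+t=m-1}\Delta_sPB_t+\Gamma_m,\tag{4}$$

where $s,t\ge0$.

**Lemma 4.** *Fix positive integers $k$ and $R$. Uniformly in $s,m\le l$ and $i,j\in\{1,2\}$:*

(a) $\mathbb E\|\Delta_s\|^{2k}=\tilde O(n\alpha^{ks})$ *and* $\mathbb E\|B_s\|^{2k}=\tilde O(n\alpha^{2ks})$;

(b) $\mathbb E\langle\phi_i,\Delta_s\phi_j\rangle^2=\tilde O(\alpha^s/n)$ *if* $s\ge1$;

(c) $\mathbb E\|\Gamma_m\|^2=\tilde O(\alpha^{2m}/n)$;

(d) $\mathbb E\|\Delta_s\phi_j\|^2\le2d\,\alpha^s$;

(e) $\mathbb E\sum_x(B_R\mathbf 1)_x^4=O(n)$.

*Proof.* In each case we expand into tuples of paths and apply (3).

(a) The matrices are symmetric, so it suffices to bound the trace of the $2k$-th power. This is a sum over $2k$-tuples of paths, each starting where the previous one ends. Apply Lemma 3 with $g=1$. For $B_s$ take $h=2ks$. For $\Delta_s$ every edge must be used at least twice, so take $h=ks$.

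(b) The inner product has the form $n^{-1}\sum_w\pm\xi_w$. A pair of paths contributes to its second moment only if they have the same edges. Apply Lemma 3 with $g=1$ and $h=s$.

(c) For a path with edges $e_1,\dots,e_m$, telescoping gives

$$X_{e_1}\cdots X_{e_m}=\xi_{e_1}\cdots\xi_{e_m}+\sum_{s=0}^{m-1}\xi_{e_1}\cdots\xi_{e_s}\;p_{e_{s+1}}\;X_{e_{s+2}}\cdots X_{e_m}.$$

Summing over paths, we get $\Gamma_m=\sum_{s+t=m-1}\Gamma_{s,t}$, where

$$\Gamma_{s,t}(x,y)=\sum_{v,w}\gamma(v,w)\,\xi_vX_w,\qquad\gamma(v,w)=\Big(\sum_{e:\ vew\text{ is a path}}p_e\Big)-P_{x'y'} .$$

Here $v$ runs over the paths of length $s$ starting at $x$, and $w$ over the paths of length $t$ ending at $y$. The vertex $x'$ is the end of $v$, and $y'$ is the start of $w$.

The concatenation $vew$ is a path exactly when $v$ and $w$ do not meet and $e$ intersects their vertex sets in $\{x'\}$ and $\{y'\}$ respectively. There are two cases.

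- If $v$ and $w$ meet, the sum over $e$ is empty, so $\gamma(v,w)=O(1/n)$.
- Otherwise the sum omits $O(ln^{d-3})$ of the sets containing $x'$ and $y'$, of total weight $O(l/n^2)$. So $\gamma(v,w)=\tilde O(n^{-3/2})$ by (1).

By (3), the inequality $2|\gamma\gamma'|\le\gamma^2+\gamma'^2$ and symmetry, the Frobenius norm satisfies

$$\mathbb E\|\Gamma_{s,t}\|_F^2\le\sum\gamma(v,w)^2\,p(v,v',w,w').$$

The sum is over quadruples in which $v,v'$ have length $s$ and a common start, and $w,w'$ have length $t$ and a common end. Lemma 3 applies with $h=2m$, taking $g=1$ if $w$ meets $v$ and $g=2$ otherwise. The sum is therefore

$$\tilde O\big(n^{-2}\cdot n\,\alpha^{2m}+n^{-3}\cdot n^2\alpha^{2m}\big)=\tilde O(\alpha^{2m}/n).$$

There are only $m\le l$ pairs $(s,t)$, so (c) follows.

(d) Two paths from $x$ contribute to $\mathbb E(\Delta_s\phi_j)_x^2$ only if they have the same edges. The start and the edge set determine a path except for its last vertex, which has at most $d$ choices. By (2), $\mathbb E(\Delta_s\phi_j)_x^2\le2d\alpha^s/n$.

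(e) The sum is over quadruples of paths with a common start. Apply Lemma 3 with $\ell=R$, $g=1$ and $h=4R$. ∎

## 4. Proof of Theorem 2

Put $K=n^{\varepsilon/4}$ and $\eta=n^{-1/2}$. Apply Markov's inequality to Lemma 4(a)–(c), choosing $k$ with $K^{2k}\ge n^2$, and take a union bound over the $O(\log n)$ indices. With probability $1-o(1)$, for all $s\le l$,

$$\|\Delta_s\|\le K\alpha^{s/2},\qquad\|B_s\|\le K\alpha^s,\qquad\|\Gamma_s\|\le K\eta\,\alpha^s,\tag{5}$$

$$\big|\langle\phi_i,\Delta_s\phi_j\rangle-\mathbf 1\{s=0,\ i=j\}\big|\le K\eta\,\alpha^{s/2}.\tag{6}$$

For $s=0$, (6) follows from our condition on $\sigma$. The rest of the proof is deterministic.

By (6),

$$P\Delta_s\phi_j=\mathbf 1\{s=0\}\,\mu_j\phi_j+O(K\eta\,\alpha^{s/2}).$$

Transpose (4) and apply it to $\phi_j$. With (5), this gives, for $1\le m\le l$,

$$B_m\phi_j=\mu_jB_{m-1}\phi_j+\Delta_m\phi_j+O(K^2\eta\,\alpha^m).$$

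Write $f_{j,s}=\mu_j^{-s}\Delta_s\phi_j$, so that $u_j=\sum_{s\le l}f_{j,s}$. Iterating from $B_0\phi_j=\phi_j$ and using $\mu_j\le\alpha$, we obtain

$$B_m\phi_j=\mu_j^m\sum_{t\le m}f_{j,t}+O(lK^2\eta\,\alpha^m).\tag{7}$$

Now take $m=l$ in (4), and insert (7) into

$$\Delta_sPB_{l-1-s}=\sum_j\mu_j^{s+1}f_{j,s}\,(B_{l-1-s}\phi_j)^\top .$$

The result is

$$B_l=\Delta_l+\sum_{j=1}^2\mu_j^l\sum_{s+t<l}f_{j,s}f_{j,t}^\top+O(lK^3\eta\,\alpha^l).$$

The inner sum is $u_ju_j^\top$ with the terms $s+t\ge l$ removed. Since $\mu_j>\sqrt\alpha$, each of these $O(l^2)$ terms satisfies

$$\mu_j^l\|f_{j,s}\|\,\|f_{j,t}\|\le K^2\mu_j^l\big(\sqrt\alpha/\mu_j\big)^{s+t}\le K^2\alpha^{l/2}.$$

Also $\|\Delta_l\|\le K\alpha^{l/2}$. The total error is therefore $O(l^2K^2\alpha^{l/2}+lK^3\eta\,\alpha^l)$. As $K^4=n^\varepsilon$, the theorem follows. ∎

Taking $\varepsilon=1/2$ in (6) and (7) gives two further facts. In probability, for each fixed $R$,

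$$\langle\phi_j,u_j\rangle\to1,\qquad\Big\|\mu_j^{-R}B_R\phi_j-\sum_{s\le R}f_{j,s}\Big\|\to0.\tag{8}$$

## 5. The entries of $u_1$ and $u_2$

From now on we also average over $\sigma$. For probability measures on $\mathbb R^3$ with finite second moment, let $W_2$ be the Wasserstein distance, the infimum of $(\mathbb E\|Z-Z'\|^2)^{1/2}$ over couplings. We use two standard facts [V, Theorems 6.9 and 6.18]:

- $W_2$ is a complete metric.
- Convergence in $W_2$ implies convergence of the integral of every continuous function of at most quadratic growth.

Let $\nu_n$ and $\nu_n^R$ be the empirical laws, over $x\in[n]$, of

$$\big(\sigma_x,\ \sqrt n\,u_1(x),\ \sqrt n\,u_2(x)\big)\qquad\text{and}\qquad Z_x=\big(\sigma_x,\ \alpha^{-R}(B_R\mathbf 1)_x,\ \beta^{-R}(B_R\sigma)_x\big)$$

respectively.

**Lemma 5.** *There is a deterministic law $\nu$, depending only on $a,b,d$, such that $W_2(\nu_n,\nu)\to0$ in probability.*

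*Proof.* **Step 1: fixed radius.** Fix $R$. Given $\sigma$, explore $H$ breadth first from the vertices $1$ and $2$. We process one at a time the vertices at distance less than $R$ from $\{1,2\}$. To process $x$ is to reveal all unrevealed $X_e$ with $e\ni x$.

Fix $M$, and suppose at most $M$ vertices have been discovered when $x$ is processed. By (1), with probability $1-O(M/n)$, the newly found edges meet one another and the discovered set only in $x$.

The sets consisting of $x$ and $d-1$ undiscovered vertices have not been revealed before. Classify them by the number $k$ of those $d-1$ vertices that have spin $\sigma_x$. The numbers of edges in these classes are independent binomials. Uniformly in $\sigma$ and the past, they converge in total variation to independent Poisson variables with means

$$2^{1-d}\binom{d-1}{k}b\quad(0\le k<d-1),\qquad2^{1-d}a\quad(k=d-1).$$

Take two independent branching processes with this offspring rule, started from spins $\sigma_1,\sigma_2$ and run for $R$ generations. With probability $1-o(1)$, the exploration can be coupled to agree with them until it ends or discovers more than $M$ vertices. These processes are almost surely finite, so letting $M\to\infty$ removes the restriction.

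When the coupling succeeds, the paths of length $R$ in $H$ from a root correspond bijectively to its descendants in generation $R$. Also, $(\sigma_1,\sigma_2)$ is asymptotically uniform on $\{\pm1\}^2$. Hence the law of $(Z_1,Z_2)$ converges in total variation to $\nu^R\otimes\nu^R$, for a law $\nu^R$ depending only on $a,b,d,R$.

The $Z_x$ take values in a fixed lattice. By exchangeability, for each lattice point $z$, the mass $\nu_n^R(z)$ has mean tending to $\nu^R(z)$ and variance tending to zero. By Lemma 4(e) and $|(B_R\sigma)_x|\le(B_R\mathbf 1)_x$, the expected fourth moment of $\nu_n^R$ is bounded in $n$. By Fatou's lemma, $\nu^R$ has a finite fourth moment too. A coupling that leaves the common mass in place now gives

$$\mathbb E\,W_2(\nu_n^R,\nu^R)^2\le2\sum_z\|z\|^2\,\mathbb E\big|\nu_n^R(z)-\nu^R(z)\big|\longrightarrow0.\tag{9}$$

Indeed, each term tends to zero, and the terms with $\|z\|>T$ sum to $O(T^{-2})$, uniformly in $n$.

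**Step 2: letting $R\to\infty$.** Matching the points indexed by the same vertex and using (8), we get

$$W_2(\nu_n,\nu_n^R)\le\sum_j\big\|u_j-\mu_j^{-R}B_R\phi_j\big\|\le\sum_j\sum_{R<s\le l}\|f_{j,s}\|+o_{\mathbb P}(1).$$

By Lemma 4(d), $\mathbb E\|f_{j,s}\|\le\sqrt{2d}\,(\sqrt\alpha/\beta)^s$, which is summable in $s$. By Markov's inequality and (9), for every $\delta>0$,

$$\lim_{R\to\infty}\limsup_{n\to\infty}\mathbb P\big(W_2(\nu_n,\nu^R)>\delta\big)=0.\tag{10}$$

In particular, for all large $R$ and $R'$, some realization of some $\nu_n$ is within $\delta$ of both $\nu^R$ and $\nu^{R'}$. So $(\nu^R)$ is a Cauchy sequence. Let $\nu$ be its limit. Then (10) proves the lemma. ∎

## 6. Proof of Theorem 1

All limits in this section are in probability. Let $(S,U,V)$ have law $\nu$.

The map $\sigma\mapsto-\sigma$ preserves the law of $(H,\sigma)$ and leaves every $p_e$ unchanged. It therefore fixes $u_1$ and negates $u_2$. So $(S,U,V)$ and $(-S,U,-V)$ have the same law. By (8) and Lemma 5, $\mathbb EU=\mathbb E[SV]=1$. Consequently

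$$\|u_1\|^2\to\mathbb EU^2\ge1,\qquad\|u_2\|\to\rho:=(\mathbb EV^2)^{1/2}\ge1,\qquad\langle u_1,u_2\rangle\to\mathbb E[UV]=0 .$$

**The eigenvector.** Let $u_2'$ be the component of $u_2$ orthogonal to $u_1$, so that $\|u_2'-u_2\|\to0$. Since $\sqrt\alpha<\beta$ and $c\log(\alpha/\beta)<1/2$, the error in Theorem 2 is $o(\beta^l)$ for small enough $\varepsilon$. Hence

$$\|\beta^{-l}B_l-Q\|\to0,\qquad\text{where}\quad Q=(\alpha/\beta)^l\,u_1u_1^\top+u_2'u_2'^\top .$$

The eigenvalues of $Q$ are $(\alpha/\beta)^l\|u_1\|^2\to\infty$, then $\lambda:=\|u_2'\|^2\to\rho^2$, and then zeros. By Weyl's inequality, the second largest eigenvalue of $\beta^{-l}B_l$ is $\lambda+o_{\mathbb P}(1)$. Thus $\|(Q-\lambda I)\psi\|\to0$.

With probability tending to one, all eigenvalues of $Q-\lambda I$ on the orthogonal complement of $u_2'$ have absolute value at least $1/2$. So the component of $\psi$ in that complement tends to zero. It follows that, for some random sign $\zeta$,

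$$\|\zeta\psi-u_2/\rho\|\to0 .$$

By Lemma 5, the empirical law of $(\sigma_x,\zeta\sqrt n\,\psi_x)$ converges weakly to the law of $(S,Y)$, where $Y=V/\rho$.

**The threshold.** Define $r(\tau)=2\,\mathbb E[S\,\mathbf 1\{Y\ge\tau\}]$. Since $(S,Y)$ and $(-S,-Y)$ have the same law,

$$2\,\mathbb E[S\,\mathbf 1\{-Y\ge\tau\}]=-r(\tau),\qquad\int_0^\infty r(\tau)\,d\tau=\mathbb E\big[S(Y+|Y|)\big]=\frac1\rho>0 .$$

So $r(\tau)>0$ on a set of positive Lebesgue measure. Choose $\tau>0$ in this set that is not an atom of $|Y|$, and put $r=r(\tau)$. Both constants depend only on $\nu$, and hence only on $a,b,d$.

Weak convergence applies to the indicators of both half-lines $[\tau,\infty)$ and $(-\infty,-\tau]$. These cover the cases $\zeta=1$ and $\zeta=-1$ respectively. Therefore

$$\frac1n\sum_x\sigma_x\hat\sigma_x=\frac2n\sum_x\sigma_x\mathbf 1\{\sqrt n\,\psi_x\ge\tau\}-\frac1n\sum_x\sigma_x=\zeta r+o_{\mathbb P}(1).$$

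This proves Theorem 1. ∎
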